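\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
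\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CY}{CY}

\title{Trisection Invariants Are Crane--Yetter Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaidez, Cotler and Cui attached an invariant of closed 4-manifolds to each semisimple Hopf triplet. They identified it with a Crane--Yetter invariant when the triplet comes from a quasi-triangular Hopf algebra. We prove that the invariant of every Hopf triplet is a Crane--Yetter invariant, up to an Euler characteristic factor. The same holds for all the categorical trisection invariants of Meusburger, Mulevi\v{c}ius and Torzewska. Thus these invariants come from TQFTs, and none of them distinguishes smooth structures on a closed oriented 4-manifold. We also prove the conjecture of Chaidez, Cotler and Cui that cyclic triplets recover Kashaev's invariant.
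\end{abstract}

\tableofcontents

\section{Introduction}

Quantum invariants of 4-manifolds have been built from several kinds of presentation. Triangulations give the Crane--Yetter state sum of a ribbon fusion category \cite{CKY}, its extension to fusion 2-categories by Douglas and Reutter \cite{DR}, and Kashaev's invariants \cite{Ka}. Kirby diagrams give the dichromatic invariants, defined in their general form by B\"arenz and Barrett \cite{BB}. Reutter \cite{Re} proved that a semisimple topological quantum field theory (TQFT), such as Crane--Yetter theory, takes equal values on homeomorphic closed oriented 4-manifolds. Constructions that are not known to come from a TQFT are therefore of particular interest.

Trisection diagrams \cite{GK} supply such a construction. Chaidez, Cotler and Cui \cite{CCC} defined an invariant $\tau_\cH$ from a \emph{Hopf triplet} $\cH$, that is, three semisimple Hopf algebras with compatible skew pairings. They showed that a quasi-triangular Hopf algebra $Q$ gives a triplet $\cH_Q$ with the Crane--Yetter invariant of $\Rep(Q)$, and that a larger family of triplets gives dichromatic invariants. They suggested that general triplets give something different \cite[Remark 5.9]{CCC}, and offered triplets of 8-dimensional Hopf algebras as candidates.

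The construction has since been extended in two directions. The version for non-semisimple Hopf algebras \cite{CCC2} needs a non-degeneracy condition, which Mochida \cite{Mo} proved equivalent to semisimplicity. Meusburger, Mulevi\v{c}ius and Torzewska \cite{MMT} replaced the Hopf algebras by three spherical fusion categories acting on a common semisimple category. We call their data a \emph{categorical triplet}. They obtained an invariant whenever the triplet is admissible, meaning that a normalizing constant is non-zero. They recovered the dichromatic invariants with modular target, and asked whether their invariants come from a 4-dimensional TQFT in general.

The comparisons with dichromatic and Crane--Yetter invariants in \cite{CCC,MMT} assume that two of the three inputs are dual to each other. For a Hopf triplet this means that one pairing is non-degenerate. In this paper we treat arbitrary triplets.

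\subsection{Main Results}

We work over $\C$. All 4-manifolds are smooth, closed, connected and oriented, and maps between them preserve orientation. For a ribbon fusion category $\cP$, let
\[
I_\cP(X)=(\dim\cP)^{1-\chi(X)}\CY_\cP(X)
\]
be the Crane--Yetter invariant, normalized so that $I_\cP(S^4)=1$. Our first result says that the quasi-triangular triplets already account for all Hopf triplet invariants.

\begin{theorem}[see \S\ref{sub:proof}]\label{thm:hopf}
For every Hopf triplet $\cH$, there are a semisimple quasi-triangular Hopf algebra $Q$ and a constant $\lambda\in\C^\times$ such that, for every 4-manifold $X$,
\[
\tau_\cH(X)=\lambda^{\chi(X)-2}\,I_{\Rep(Q)}(X)=\lambda^{\chi(X)-2}\,\tau_{\cH_Q}(X).
\]
\end{theorem}

\noindent We deduce this from the corresponding statement for categorical triplets.

\begin{theorem}[see \S\ref{sub:proof}]\label{thm:main}
Every categorical triplet $\cT$ is admissible. There are a ribbon fusion category $\cP$ and a constant $\lambda\in\C^\times$ such that, for every 4-manifold $X$,
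\[
\tau_\cT(X)=\lambda^{\chi(X)-2}\,I_\cP(X).
\]
\end{theorem}

\noindent Both $\cP$ and $\lambda$ are explicit. Conversely, every $I_\cP$ arises in this way, by \cite[Theorem C]{MMT} applied to the inclusion of $\cP$ in its Drinfeld center. So, up to Euler characteristic factors, \emph{the trisection invariants are exactly the Crane--Yetter invariants}. In particular, a constant multiple of $\tau_\cT$ is the partition function of a Crane--Yetter TQFT tensored with an Euler theory. This answers the question in \cite{MMT}.

\begin{corollary}[see \S\ref{sub:stable}]\label{cor:exotic}
If $X$ and $X'$ are homeomorphic, then $\tau_\cT(X)=\tau_\cT(X')$ for every Hopf triplet or categorical triplet $\cT$.
\end{corollary}

\noindent We also evaluate $\tau_\cH$ on all simply connected manifolds. This includes the K3 surface, which the formula in \cite[\S4.1]{CCC} does not reach when $\tau_\cH(\C P^2)=0$.

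Our last result concerns Kashaev's invariant $\cK_N$ and the cyclic triplet $\cH_N$ of the group algebra $\C[\Z/N]$. It proves \cite[Conjecture 4.13]{CCC}.

\begin{theorem}[see \S\ref{sub:kashaev}]\label{thm:kashaev}
Let $N\ge2$ and $\zeta=e^{2\pi i/N}$. For every 4-manifold $X$,
\[
\tau_{\cH_N}(X)=N^{\chi(X)+1}\,\cK_N(X)=\frac{N^{2-\chi(X)}}{|H^1(X;\Z/N)|}\sum_{b\in H^2(X;\Z/N)}\zeta^{-\langle b\cup b,[X]\rangle}.
\]
\end{theorem}

\noindent Thus $\cK_N$ is a Crane--Yetter invariant up to an Euler factor, as predicted by Williamson and Wang \cite{WW}. Kashaev's finiteness conjecture \cite[Conjecture 1]{Ka} also follows.

\begin{remark}[Scope]
A Hopf triplet over any field of characteristic zero is defined over a finitely generated subfield, which embeds in $\C$. Hence Corollary \ref{cor:exotic} holds over all the fields allowed in \cite{CCC}. We do not treat manifolds with boundary.
\end{remark}

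\noindent\textbf{Organization.} The paper has three further sections.
\begin{itemize}
\item In \textbf{\S\ref{sec:prelim}}, we recall string-nets, the Crane--Yetter invariant and the trisection invariants.
\item In \textbf{\S\ref{sec:relation}}, we prove Theorems \ref{thm:hopf} and \ref{thm:main}. Summing over the labels of two curve systems leaves a Kirby diagram, colored by a linear combination $w$ of objects in a Drinfeld center. A handle slide in genus two then forces $w$ to be a multiple of the Kirby color of a subcategory.
\item In \textbf{\S\ref{sec:examples}}, we derive the topological consequences and compute Kashaev's invariant.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section collects the background that we use. We discuss string-nets in \S\ref{sub:sn}, the Crane--Yetter invariant in \S\ref{sub:cy}, trisection diagrams in \S\ref{sub:tri} and triplets in \S\ref{sub:triplets}. Our reference for fusion categories is \cite{EGNO}.

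\subsection{String-Nets}\label{sub:sn}

Let $\cA$ be a spherical fusion category. The dimensions $d_a=d_{a^*}$ of its simple objects are real and non-zero, so $\dim\cA=\sum d_a^2$ is positive. The \emph{Kirby color} $\omega_\cA=\sum_{a\in\Irr\cA}d_a\,a$ satisfies $a\,\omega_\cA=d_a\,\omega_\cA$. We write $\gamma(x)$ for a curve system or link $\gamma$ with every component colored by $x$.

For a closed oriented surface $\Sigma$, the \emph{string-net space} $\SN_\cA(\Sigma)$ is spanned by $\cA$-labelled graphs in $\Sigma$, modulo the relations that hold in disks. We need the following facts \cite{Ki,Ba,TV}.
\begin{itemize}
\item[(a)] (Spheres) Evaluation identifies $\SN_\cA(S^2)$ with $\C$. On a disjoint union of spheres we multiply the values.
\item[(b)] (Sliding) Any strand can be slid over a closed curve colored by $\omega_\cA$. One fuses the strand with the curve and carries one of the two new vertices around it. The identity therefore still holds if other strands cross the curve by half-braidings.
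\item[(c)] (Cutting) Let $\Sigma_\delta$ be obtained by cutting $\Sigma$ along a simple closed curve $\delta$ and capping with two disks. There is a linear map $\cut_\delta:\SN_\cA(\Sigma)\to\SN_\cA(\Sigma_\delta)$. If the strands through $\delta$ have tensor product $V$, it ends them in the two caps with $\sum_i\varphi_i\otimes\varphi^i$, where $\varphi_i$ and $\varphi^i$ are dual bases of $\Hom(\one,V)$ and $\Hom(V,\one)$. Cuts along disjoint curves commute. On a sphere, cutting does not change the value of a graph.
\item[(d)] (Torus) The dimension of $\SN_\cA(T^2)$ is the number of simple objects of the Drinfeld center $\cZ(\cA)$.
\end{itemize}

Let $\Sigma$ be connected of genus $g$. A \emph{cut system} $\kappa$ is a set of $g$ disjoint curves with connected complement. It determines a handlebody $H_\kappa$. Cutting along all of $\kappa$ and evaluating gives a functional $\ev_\kappa:\SN_\cA(\Sigma)\to\C$. By (c),
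\begin{equation}\label{eq:extra}
\ev_\kappa=\ev_\kappa\circ\cut_\delta\qquad\text{if $\delta$ is disjoint from $\kappa$.}
\end{equation}
On the right we again cut along $\kappa$ and evaluate on the resulting spheres. By (b) and (\ref{eq:extra}), both $\kappa(\omega_\cA)$ and $\ev_\kappa$ are invariant under handle slides of $\kappa$.

A $\cZ(\cA)$-colored ribbon graph $L\subset\Sigma\times[0,1]$ acts on $\SN_\cA(\Sigma)$. The string-net $L\cdot\Gamma$ is obtained by laying a diagram of $L$ over $\Gamma$, using the half-braiding of the upper strand at each crossing.

\subsection{The Crane--Yetter Invariant}\label{sub:cy}

Let $\cP$ be a ribbon fusion category, and let $L$ be a $\cP$-colored ribbon graph in $Y\cong\#^kS^1\times S^2$. Cut $Y$ along $k$ disjoint spheres with connected complement, and cap with balls. End the strands through each sphere with dual bases of $\Hom_\cP(\one,V)$ and $\Hom_\cP(V,\one)$. Let $\langle L\rangle_Y$ be the value of the resulting graph in $S^3$.

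This number is unchanged if $\cP$ is replaced by a ribbon fusion category containing it as a full ribbon subcategory. For a modular category it is the Reshetikhin--Turaev invariant of $(Y,L)$, normalized by $\langle\emptyset\rangle_Y=1$. So it depends only on the pair $(Y,L)$.

Suppose that $X$ has one 0-handle, $h_1$ 1-handles and $h_2$ 2-handles, the latter attached along $L\subset Y=\#^{h_1}S^1\times S^2$. B\"arenz and Barrett \cite{BB} proved that
\begin{equation}\label{eq:cy}
I_\cP(X)=(\dim\cP)^{h_1-h_2}\,\langle L(\omega_\cP)\rangle_Y;
\end{equation}
see also \cite[\S5.1]{CCC}. The invariant is multiplicative under connected sum. If $\cP'$ denotes the symmetric center of $\cP$, then
\begin{equation}\label{eq:values}
I_\cP(S^1\times S^3)=\dim\cP,\qquad I_\cP(S^2\times S^2)=\dim\cP'/\dim\cP.
\end{equation}

\subsection{Trisection Diagrams}\label{sub:tri}

A Heegaard diagram $(\Sigma,\beta,\kappa)$ of genus $g=h+k$ is \emph{standard} if $\beta_i$ meets $\kappa_i$ once for $i\le h$, the curves $\beta_i$ and $\kappa_i$ are parallel for $i>h$, and there are no other intersections. We then write $\beta'=\beta_1\cup\dots\cup\beta_h$, framed by $\Sigma$. By Waldhausen's theorem, every Heegaard diagram of $\#^kS^1\times S^2$ becomes standard after handle slides and isotopies.

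A \emph{$(g,k)$-trisection diagram} $T=(\Sigma,\alpha,\beta,\kappa)$ consists of three cut systems, each pair of which presents $\#^kS^1\times S^2$. We use the following results of \cite{GK}.
\begin{itemize}
\item[(a)] (Existence) Every 4-manifold $X$ has a trisection diagram, and $\chi(X)=2+g-3k$. The stabilizing diagram $T_{\rm st}$ of $S^4$ has $(g,k)=(3,1)$.
\item[(b)] (Handles) Suppose that $(\Sigma,\beta,\kappa)$ is standard. Then $X$ has a handle decomposition in which the union of the 0-handle and the $k$ 1-handles has boundary
\begin{equation}\label{eq:Y}
Y=H_\alpha\cup(\Sigma\times[0,1])\cup H_\kappa,
\end{equation}
and the $g-k$ 2-handles are attached along $\beta'$.
\end{itemize}
In (\ref{eq:Y}), $H_\alpha$ is attached at the bottom and $H_\kappa$ at the top. We orient $X$ so that $Y$ has the product orientation. The opposite convention only reverses the braiding of $\cP$ in Theorem \ref{thm:main}.

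\subsection{Triplets and the Trisection Bracket}\label{sub:triplets}

Let $\cM$ be a finite semisimple category. A \emph{trace} on $\cM$ is determined by non-zero numbers $d(m)=\tr(\id_m)$ for $m\in\Irr\cM$. It makes the category $\End(\cM)$ of linear endofunctors pivotal. If a spherical fusion category $\cD$ acts on $\cM$, the trace is a \emph{module trace} when $\cD\to\End(\cM)$ is pivotal. If $\cM$ is also indecomposable, then $\dim\cM=\sum d(m)^2$ is non-zero, and the module endofunctors form a spherical fusion category $\End_\cD(\cM)$ with the inherited pivotal structure \cite{Sc,MMT}.

\begin{definition}[Categorical Triplet]
A \emph{categorical triplet} $\cT$ consists of spherical fusion categories $\cA,\cB,\cC$, an indecomposable finite semisimple $\cB\boxtimes\cC$-module category $\cM$ with a module trace, and a pivotal tensor functor
\[
\Phi:\cA\to\cE:=\End_{\cB\boxtimes\cC}(\cM).
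\]
\end{definition}

\noindent This is the data of \cite{MMT}, with their right action of $\cB$ written as a left action of its reverse. It gives a pivotal functor $\cA\boxtimes\cB\boxtimes\cC\to\End(\cM)$.

An $\End(\cM)$-labelled graph $\Gamma$ in a closed oriented surface is evaluated by the following state sum \cite{Me,MMT}. Put an identity vertex on each closed strand, and label each region $R$ by a simple object $m_R$ of $\cM$. An edge labelled $G$ between regions $m$ and $n$ carries the spaces $\Hom(n,Gm)$ and $\Hom(Gm,n)$, which are dual under the trace. Each vertex gives a multilinear form, namely the trace of the composite around it. Contracting these forms along the edges gives a number $\Gamma(m_\bullet)$, and
\[
|\Gamma|=\sum_{m_\bullet}\ \Gamma(m_\bullet)\prod_R d(m_R)^{\chi(R)}.
\]
This respects the relations that hold in disks, and is multiplicative under disjoint union of surfaces. A single edge on $S^2$, with ends $\psi:\id\to G$ and $\psi':G\to\id$, has the value
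\begin{equation}\label{eq:pairing}
(\psi',\psi)=\sum_{m\in\Irr\cM}d(m)\tr(\psi'_m\psi_m).
\end{equation}

\begin{lemma}[Surgery]\label{lem:surgery}
Suppose that the strands of $\Gamma$ through a simple closed curve $\delta$ have composite $G$. Let $\psi_j$ and $\psi^j$ be dual bases for (\ref{eq:pairing}). Then $|\Gamma|=\sum_j|\Gamma_j|$, where $\Gamma_j\subset\Sigma_\delta$ is obtained by ending these strands with $\psi_j$ and $\psi^j$.
\end{lemma}

\begin{proof}
Fuse the strands, so that $\delta$ crosses exactly one edge. Both sides of this edge lie in the same region. Choose the bases compatibly with $\Hom(\id,G)=\bigoplus_m\Hom(m,Gm)$. If $\psi_j$ lies in the summand $m$, the regions containing the two caps must have label $m$. Summing over these $j$ gives $d(m)^{-1}$ times the contraction along the original edge. The surgery raises the total Euler characteristic of the affected regions by one, which cancels this factor.
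\end{proof}

Three graphs labelled by $\cA$, $\cB$ and $\cC$ can be superposed to form a graph labelled by $\cA\boxtimes\cB\boxtimes\cC$. Its state sum defines a trilinear form
\[
[-,-,-]_\Sigma:\SN_\cA(\Sigma)\times\SN_\cB(\Sigma)\times\SN_\cC(\Sigma)\to\C.
\]

\begin{definition}[Trisection Invariant]
The \emph{bracket} of a trisection diagram $T$ is
\[
\langle T\rangle=(\dim\cM)^{-1}\,[\alpha(\omega_\cA),\beta(\omega_\cB),\kappa(\omega_\cC)]_\Sigma.
\]
The triplet is \emph{admissible} if $\langle T_{\rm st}\rangle\ne0$. In that case fix a cube root $\xi$ of $\langle T_{\rm st}\rangle$, and put $\tau_\cT(X)=\xi^{-g}\langle T\rangle$ for a genus $g$ diagram $T$ of $X$.
\end{definition}

\noindent This is the invariant of \cite{MMT}, with the overall constant fixed by $\tau_\cT(S^4)=1$. A different cube root changes it by the $(\chi-2)$-th power of a cube root of unity.

\begin{example}[Hopf Triplets]\label{ex:hopf}
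A Hopf triplet gives a categorical triplet with $\cM=\Vect$, and the two invariants agree \cite[Theorem B]{MMT}. Up to opposites, $\cA,\cB,\cC$ are the comodule categories of the three Hopf algebras. The pairings give the crossings. The Kirby colors correspond to the cotraces used in \cite{CCC}, since a cotrace is the character of the regular comodule.
\end{example}

\section{Relation to the Crane--Yetter Invariant}\label{sec:relation}

We now prove the main theorems. In \S\ref{sub:cut} we show that a curve colored by both $\omega_\cB$ and $\omega_\cC$ cuts the $\cA$-strands through it. In \S\ref{sub:links} we pass from string-nets to links in $\#^kS^1\times S^2$. We construct $\cP$ in \S\ref{sub:color} and conclude in \S\ref{sub:proof}.

\subsection{Encircling and Cutting}\label{sub:cut}

We begin with a standard consequence of sliding, which we need in two settings. Let $\cD$ be a spherical fusion category. Let $G$ be either an object of $\cZ(\cD)$, or a module endofunctor of a $\cD$-module category $\cN$ with a module trace. In both cases $\cD$-strands can cross a $G$-strand.

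Consider $\Hom(\one,G)$ and $\Hom(G,\one)$, taken in $\cD$ or in $\End(\cN)$ respectively. These spaces are dual under evaluation on $S^2$. Call a morphism \emph{central} if $\cD$-strands can be moved across it. The central morphisms are the morphisms of $\cZ(\cD)$ in the first case, and the module transformations in the second. Let $E$ be the operator, on either space, that surrounds the vertex by a loop colored $\omega_\cD$.

\begin{lemma}[Encircling]\label{lem:encircle}
The operator $E/\dim\cD$ is a projection onto the central morphisms, and the pairing is non-degenerate on central morphisms. If $\psi_j,\psi^j$ are dual bases of the full spaces and $\varphi_i,\varphi^i$ are dual bases of the central subspaces, then
\[
\sum_jE\psi_j\otimes\psi^j=\dim\cD\,\sum_i\varphi_i\otimes\varphi^i.
\]
\end{lemma}

\begin{proof}
A strand can be moved across $E\psi$ by sliding it over the loop, so $E\psi$ is central. If $\psi$ is central, the loop can be pulled off, so $E\psi=(\dim\cD)\psi$. On $S^2$, a loop around one end of an edge is also a loop around the other end. Hence the two projections are adjoint, and the remaining claims follow.
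\end{proof}

The next lemma is familiar for positive dimensions; compare \cite{EGNO,BB,Sc}. We prove it for arbitrary spherical structures.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $\Phi:\cA\to\cA_0$ be a pivotal tensor functor between spherical fusion categories. Suppose that every simple object of $\cA_0$ is a summand of some $\Phi(a)$. Then $\Phi(\omega_\cA)=(\dim\cA/\dim\cA_0)\,\omega_{\cA_0}$.
\end{lemma}

\begin{proof}
The category $\cA_0$ is an indecomposable $\cA$-module category, and its spherical trace is a module trace. Write $\Phi(\omega_\cA)=\sum_nv_n\,n$. Let $\psi$ be the endomorphism of the identity functor of $\cA_0$ that acts on a simple object $n$ by $v_n/d_n$. Then
\[
(E\psi)_m=\frac1{d_m}\sum_ad_a\sum_n\dim\Hom(n,\Phi(a)\otimes m)\,v_n.
\]
The inner sum is the coefficient of $m$ in $\Phi(a^*\omega_\cA)$, which is $d_av_m$. So $E\psi=(\dim\cA)\psi$, and $\psi$ is a module transformation by Lemma \ref{lem:encircle}. By indecomposability it is a scalar. Taking dimensions determines the scalar.
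\end{proof}

Fix a categorical triplet, and let $\cA_0\subset\cE$ be the full subcategory of summands of the objects $\Phi(a)$. The bracket depends on $\cA$ and $\Phi$ only through $\Phi(\omega_\cA)$. By Lemma \ref{lem:reduce}, replacing $\cA$ by $\cA_0$ divides $\langle T\rangle$ by $(\dim\cA/\dim\cA_0)^g$. This changes neither admissibility nor, after rescaling $\xi$, the invariant. \emph{For the rest of \S\ref{sec:relation} we assume that $\cA$ is a full fusion subcategory of $\cE$.} Put
\[
c=\dim\cB\,\dim\cC/\dim\cM.
\]

\begin{lemma}[Cutting]\label{lem:cut}
If $\Gamma_\cB$ and $\Gamma_\cC$ are disjoint from a simple closed curve $\delta$, then for every $\Gamma\in\SN_\cA(\Sigma)$,
\[
[\Gamma,\ \Gamma_\cB\cup\delta(\omega_\cB),\ \Gamma_\cC\cup\delta(\omega_\cC)]_\Sigma=c\,[\cut_\delta\Gamma,\ \Gamma_\cB,\ \Gamma_\cC]_{\Sigma_\delta}.
\]
\end{lemma}

\begin{proof}
The two copies of $\delta$ fuse to one loop colored $\omega_{\cB\boxtimes\cC}$. Let $G\in\cA$ be the product of the strands through it. Apply Lemma \ref{lem:surgery} to a parallel curve. The loop now encircles one of the two new vertices. By Lemma \ref{lem:encircle}, we may erase it, multiply by $\dim\cB\dim\cC$, and sum only over dual bases of $\Hom_\cE(\one,G)$ and $\Hom_\cE(G,\one)$. Since $\cA$ is full in $\cE$, these are the spaces that define $\cut_\delta$. On them the pairing (\ref{eq:pairing}) is $\dim\cM$ times composition, which accounts for the remaining factor.
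\end{proof}

\subsection{From String-Nets to Links}\label{sub:links}

The following is a string-net form of a computation that goes back to Roberts' chain mail \cite{Ro}; compare \cite[\S5.2]{CCC} and \cite{TV}.

\begin{lemma}[Links]\label{lem:links}
Let $(\Sigma,\alpha,\kappa)$ be a Heegaard diagram of $Y\cong\#^kS^1\times S^2$, as in (\ref{eq:Y}). For every $\cZ(\cA)$-colored ribbon graph $L\subset\Sigma\times[0,1]$,
\[
\ev_\kappa\big(L\cdot\alpha(\omega_\cA)\big)=(\dim\cA)^k\,\langle L\rangle_Y.
\]
\end{lemma}

\begin{proof}
Both sides are invariant under slides and isotopies of $\alpha$ and $\kappa$, so we may assume that the diagram is standard. Both sides are also unchanged when a strand of $L$ is slid over some $\alpha_i$, passing below the rest of $L$. On the left this is the sliding identity, and on the right it is an isotopy in $Y$.

Suppose that $\alpha_i$ meets $\kappa_i$ once. Take a point where $L$ crosses $\kappa_i$ that is adjacent, along $\kappa_i$, to $\alpha_i\cap\kappa_i$. Slide that strand over $\alpha_i$ along the connecting arc of $\kappa_i$. This removes the crossing and creates no new crossing with $\kappa$. We may thus assume that $L$ misses every such $\kappa_i$. Cutting along $\kappa_i$ then forces the color of $\alpha_i$ to be $\one$, and erases $\alpha_i$ with factor $1$.

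Suppose next that $\alpha_i$ is parallel to $\kappa_i$. Place it so close to $\kappa_i$ that the same strands of $L$ cross both curves. After cutting along $\kappa_i$, the curve $\alpha_i$ encircles a new vertex. By Lemma \ref{lem:encircle}, we obtain $\dim\cA$ times the sum over dual bases of morphisms in $\cZ(\cA)$.

These $k$ parallel pairs determine $k$ disjoint spheres in $Y$ with connected complement. What remains on the sphere $\Sigma_\kappa$ is a diagram of $L$ cut along those spheres. Its value is $\langle L\rangle_Y$.
\end{proof}

\subsection{The Color of a Triplet}\label{sub:color}

For a Heegaard diagram $(\Sigma,\beta,\kappa)$, define a functional on $\SN_\cA(\Sigma)$ by
\[
F_{\beta\kappa}(\Gamma)=(\dim\cM)^{-1}\,[\Gamma,\beta(\omega_\cB),\kappa(\omega_\cC)]_\Sigma.
\]
It is invariant under slides of $\beta$ and of $\kappa$, and $\langle T\rangle=F_{\beta\kappa}(\alpha(\omega_\cA))$. We first compute it in genus one.

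An object $b\in\cB$ acts on $\cM$ by an $\cA\boxtimes\cC$-module functor $G_b$. An object $x\in\cZ(\cA)$ also acts by an $\cA\boxtimes\cC$-module functor $G_x$, whose $\cA$-module structure is given by the half-braiding.

\begin{proposition}[Genus One]\label{prop:torus}
Let $\beta$ and $\kappa$ be curves on a torus that meet once. There is a unique linear combination $w=\sum_{x\in\Irr\cZ(\cA)}w_x\,x$ such that
\[
F_{\beta\kappa}(\Gamma)=\ev_\kappa(\beta(w)\cdot\Gamma)\qquad\text{for all }\Gamma\in\SN_\cA(T^2).
\]
It satisfies $w_{x^*}=w_x$ and $w_\one\ne0$. Explicitly,
\begin{equation}\label{eq:w}
w_x=\frac{\dim\cC}{\dim\cM}\sum_{b\in\Irr\cB}d_b\,\dim\Hom_{\cA\boxtimes\cC}(G_b,G_x).
\end{equation}
\end{proposition}

\begin{proof}
Orient $\beta$, and put $\Gamma_y=\beta(y)\cdot\kappa(\omega_\cA)$ for $y\in\Irr\cZ(\cA)$. Lemma \ref{lem:links} with $\alpha=\kappa$ gives
\[
\ev_\kappa(\beta(x)\cdot\Gamma_y)=\dim\cA\cdot\dim\Hom_{\cZ(\cA)}(\one,x\otimes y).
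\]
So the functionals $\ev_\kappa(\beta(x)\cdot-)$ are linearly independent. By \S\ref{sub:sn}(d) they form a basis, and $w$ exists and is unique. The involution $-1$ of the torus preserves $F_{\beta\kappa}$ and $\ev_\kappa$ and reverses $\beta$. Hence $w_{x^*}=w_x$. In particular, $w$ does not depend on the orientation of $\beta$.

We now have $F_{\beta\kappa}(\Gamma_x)=(\dim\cA)\,w_x$. On the other hand, $(\dim\cM)F_{\beta\kappa}(\Gamma_x)$ is a sum over $b$, with weights $d_b$, of state sums in which $\beta$ is labelled $G_xG_b$ and $\kappa$ is colored $\omega_{\cA\boxtimes\cC}$. Apply Lemma \ref{lem:surgery} to a parallel copy of $\kappa$. The state sum becomes
\[
\sum_j(\psi^j,E\psi_j)=\dim\cA\,\dim\cC\,\dim\Hom_{\cA\boxtimes\cC}(\id,G_xG_b),
\]
by Lemma \ref{lem:encircle} with $\cD=\cA\boxtimes\cC$. Adjunction and the substitution $b\mapsto b^*$ give (\ref{eq:w}).

It remains to show that $w_\one\ne0$, which needs an argument when some $d_b$ are negative. The category $\End_{\cA\boxtimes\cC}(\cM)$ is semisimple \cite{EGNO}. Give its real Grothendieck group the inner product in which the simple objects are orthonormal. Let $\Omega$ be left multiplication by $\sum_bd_bG_b$. This operator is symmetric, and $\Omega^2=(\dim\cB)\Omega$. For $x=\one$, the sum in (\ref{eq:w}) is therefore
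\[
\langle\Omega(\id),\id\rangle=\|\Omega(\id)\|^2/\dim\cB.
\]
For simple $m$, the additive function $G\mapsto d(Gm)$ sends $\Omega(\id)$ to $(\dim\cB)\,d(m)\ne0$. So $\Omega(\id)\ne0$, and the sum is positive.
\end{proof}

The same color $w$ describes $F_{\beta\kappa}$ in every genus.

\begin{proposition}[Factorization]\label{prop:factor}
Let $(\Sigma,\beta,\kappa)$ be a standard diagram of genus $h+k$ with $k$ parallel pairs. Then
\[
F_{\beta\kappa}(\Gamma)=c^k\,\ev_\kappa(\beta'(w)\cdot\Gamma)\qquad\text{for all }\Gamma\in\SN_\cA(\Sigma).
\]
\end{proposition}

\begin{proof}
For $i\le h$, let $\delta_i$ be the boundary of a regular neighborhood of $\beta_i\cup\kappa_i$. Two slides over $\beta_i$ turn $\delta_i$ into a small circle. So adding $\delta_i(\omega_\cB)$ to $\beta(\omega_\cB)$ multiplies this string-net by $\dim\cB$. Likewise, adding $\delta_i(\omega_\cC)$ to $\kappa(\omega_\cC)$ multiplies it by $\dim\cC$.

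Add all these curves, and apply Lemma \ref{lem:cut} to $\delta_1,\dots,\delta_h$ and to the $k$ parallel pairs. The cut surface consists of a sphere and $h$ tori. The cut of $\Gamma$ is a finite sum $\sum\Gamma_0\sqcup\Gamma_1\sqcup\dots\sqcup\Gamma_h$, where $\Gamma_0$ lies on the sphere and has value $\ev(\Gamma_0)$ in $\cA$. The sphere contributes $(\dim\cM)\ev(\Gamma_0)$ to the state sum, and the $i$-th torus contributes $(\dim\cM)F_{\beta_i\kappa_i}(\Gamma_i)$. Thus
\begin{align*}
F_{\beta\kappa}(\Gamma)&=\frac{c^{h+k}(\dim\cM)^h}{(\dim\cB\dim\cC)^h}\sum\ev(\Gamma_0)\prod_{i=1}^hF_{\beta_i\kappa_i}(\Gamma_i)\\
&=c^k\sum\ev(\Gamma_0)\prod_{i=1}^h\ev_{\kappa_i}(\beta_i(w)\cdot\Gamma_i).
\end{align*}
The curves along which we cut are disjoint from $\beta'$, so the cuts commute with the action of $\beta'(w)$. By (\ref{eq:extra}), the last sum is $\ev_\kappa(\beta'(w)\cdot\Gamma)$.
\end{proof}

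Kirby colors of subcategories are the basic examples of colors that are invariant under handle slides; see Virelizier \cite{Vi}. We now show that $w$ is of this form.

\begin{proposition}[Kirby Color]\label{prop:kirby}
The simple objects $x$ with $w_x\ne0$ are the simple objects of a full fusion subcategory $\cP\subset\cZ(\cA)$, and $w=w_\one\,\omega_\cP$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a pair of pants with boundary curves $\beta_1,\beta_2,\beta_3$, and let $\Sigma$ be its double. Choose three disjoint arcs in $\Pi$, the $j$-th joining the two boundary curves other than $\beta_j$. Let $\kappa_j\subset\Sigma$ be the double of the $j$-th arc. Then $\beta_i$ meets $\kappa_j$ once if $i\ne j$, and misses $\kappa_i$.

For $i\ne j$, the systems $\beta=(\beta_i,\beta_j)$ and $\kappa=(\kappa_j,\kappa_i)$ form a standard diagram with $h=2$ and $k=0$. The three $\beta$-curves bound a pair of pants, and so do the three $\kappa$-curves. Hence different choices of $\{i,j\}$ are related by handle slides. So $F_{\beta\kappa}$ and $\kappa(\omega_\cA)$ do not depend on $\{i,j\}$.

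Let $x_1,x_2,x_3\in\Irr\cZ(\cA)$ satisfy $\Hom(\one,x_1\otimes x_2\otimes x_3)\ne0$. Choose morphisms $\varphi:\one\to x_1\otimes x_2\otimes x_3$ and $\varphi':x_1\otimes x_2\otimes x_3\to\one$ in $\cZ(\cA)$ with $\varphi'\varphi=1$. Let $\Theta\subset\Pi$ be the theta graph dual to the three arcs, so that its edge $e_j$ crosses $\kappa_j$ once. Color $e_j$ by $x_j$, and the vertices by $\varphi$ and $\varphi'$. Proposition \ref{prop:factor} and Lemma \ref{lem:links} give
\begin{equation}\label{eq:theta}
F_{\beta\kappa}\big(\Theta\cdot\kappa(\omega_\cA)\big)=(\dim\cA)^2\,\big\langle\beta_i(w)\cup\beta_j(w)\cup\Theta\big\rangle_{\#^2S^1\times S^2}.
\end{equation}

We evaluate the right side by cutting along the spheres through $\kappa_i$ and $\kappa_j$. Put $u_x=w_x/d_x$. Only $e_i$ and $\beta_j$ cross $\kappa_i$. This cut forces the two strands to have matching colors, joins them by a cup and a cap, and contributes the factor $w_{x_i}/d_{x_i}=u_{x_i}$. Its effect on the graph is to reroute $e_i$ along $\beta_j$, so that it runs parallel to the third edge of $\Theta$. The cut through $\kappa_j$ does the same to $e_j$, with factor $u_{x_j}$. What remains is a theta graph without crossings in a disk, whose value is $\varphi'\varphi=1$.

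So (\ref{eq:theta}) equals $(\dim\cA)^2u_{x_i}u_{x_j}$. Its left side does not depend on $\{i,j\}$, and therefore
\begin{equation}\label{eq:u}
u_{x_1}u_{x_2}=u_{x_1}u_{x_3}=u_{x_2}u_{x_3}\qquad\text{whenever }\Hom(\one,x_1\otimes x_2\otimes x_3)\ne0.
\end{equation}
The triple $(x,x^*,\one)$ gives $u_x^2=u_xu_\one$, so $u_x\in\{0,w_\one\}$. The support of $u$ contains $\one$ and is closed under duals, by Proposition \ref{prop:torus}. By (\ref{eq:u}), it is closed under taking summands of tensor products.
\end{proof}

\begin{remark}[Description of $\cP$]
If all $d_b$ are positive, as for a Hopf triplet, then (\ref{eq:w}) says that a simple $x$ lies in $\cP$ exactly when $G_x$ shares a summand with some $G_b$. One can picture three Turaev--Viro theories meeting along $\Sigma$. Then $\cP$ consists of the lines that can pass from the first theory into the second. This picture was suggested by the description of \'etale algebras in a product of braided categories in \cite{DNO}. The proofs do not use it.
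\end{remark}

\subsection{Proof of Theorems \ref{thm:hopf} and \ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The category $\cP$ of Proposition \ref{prop:kirby} inherits a ribbon structure from $\cZ(\cA)$. Let $T$ be a $(g,k)$-trisection diagram of $X$. After slides and isotopies, $(\Sigma,\beta,\kappa)$ is standard. Propositions \ref{prop:factor} and \ref{prop:kirby} and Lemma \ref{lem:links} give
\[
\langle T\rangle=F_{\beta\kappa}(\alpha(\omega_\cA))=c^k\,w_\one^{\,g-k}\,(\dim\cA)^k\,\langle\beta'(\omega_\cP)\rangle_Y.
\]
By \S\ref{sub:tri}(b) and (\ref{eq:cy}), the last factor is $(\dim\cP)^{g-2k}I_\cP(X)$. Hence
\[
\langle T\rangle=s^g\,t^k\,I_\cP(X),\qquad s=w_\one\dim\cP,\qquad t=\frac{c\,\dim\cA}{w_\one(\dim\cP)^2}.
\]
Both $s$ and $t$ are non-zero. Thus $\langle T_{\rm st}\rangle=s^3t\ne0$, and the triplet is admissible. Put $\lambda=s/\xi$. Then $\lambda^{-3}=t$, so
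\[
\tau_\cT(X)=\lambda^{g-3k}I_\cP(X)=\lambda^{\chi(X)-2}I_\cP(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Apply Theorem \ref{thm:main} to Example \ref{ex:hopf}. The composite
\[
\cP\subset\cZ(\cA)\to\cA\subset\cE\to\End(\Vect)=\Vect
\]
is a pivotal fiber functor. By Tannaka reconstruction, $\cP\simeq\Rep(Q)$ for a semisimple quasi-triangular Hopf algebra $Q$, with its usual spherical structure. Finally, $I_{\Rep(Q)}=\tau_{\cH_Q}$ by \cite[Corollary 5.8]{CCC}.
\end{proof}

\section{Examples and Calculations}\label{sec:examples}

We first draw the topological consequences of the main theorems (\S\ref{sub:stable}). We then compute Kashaev's invariant (\S\ref{sub:kashaev}), by an argument that does not depend on \S\ref{sec:relation}.

\subsection{Smooth Structures and Simply Connected Manifolds}\label{sub:stable}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
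We argue as in \cite{Re}. By Theorem \ref{thm:main} and (\ref{eq:values}), $\tau_\cT$ is multiplicative under connected sum and $\tau_\cT(S^2\times S^2)\ne0$. By Gompf's theorem \cite{Go}, $X\#n(S^2\times S^2)$ and $X'\#n(S^2\times S^2)$ are diffeomorphic for some $n$. Now cancel $\tau_\cT(S^2\times S^2)^n$.
\end{proof}

\begin{example}[8-Dimensional Triplets]
Theorem \ref{thm:hopf} applies to the three triplets of \cite[\S4.4]{CCC}, so their invariants are Crane--Yetter invariants up to Euler factors. By (\ref{eq:values}), the product $\tau_\cH(S^1\times S^3)\,\tau_\cH(S^2\times S^2)$ must be the positive integer $\dim\cP'$. The values computed there give $8\cdot\frac14=2$ for the first two triplets, and $2^{8/3}\cdot2^{-2/3}=4$ for the third.
\end{example}

\begin{proposition}[Simply Connected Manifolds]
For every Hopf triplet $\cH$, there is $\nu\in\C^\times$ such that one of the following holds for all simply connected $X$.
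\begin{itemize}
\item[(a)] $\tau_\cH(X)=\nu^{b_2(X)}\eta^{\sigma(X)}$, where $\eta$ is a fixed 8th root of unity.
\item[(b)] $\tau_\cH(X)=\nu^{b_2(X)}$ if $X$ is spin, and $\tau_\cH(X)=0$ otherwise.
\end{itemize}
In both cases $\tau_\cH(K3)=\tau_\cH(S^2\times S^2)^{11}$.
\end{proposition}

\begin{proof}
Since $\chi-2=b_2$, it suffices to treat $I_\cP$ with $\cP=\Rep(Q)$. After adding copies of $S^2\times S^2$, a simply connected $X$ becomes a sum of copies of $\pm\C P^2$ if it is not spin, and of $\pm K3$ and $S^2\times S^2$ if it is spin \cite{GS}. So we need only evaluate on these manifolds. They have handle decompositions without 1-handles or 3-handles.

De-equivariantize $\cP$ by the maximal Tannakian subcategory of $\cP'$. This gives a dominant ribbon functor $\cP\to\cS$, where $\cS$ has positive integer dimensions and its symmetric center is trivial or the category of super vector spaces \cite{DGNO}. By Lemma \ref{lem:reduce} and (\ref{eq:cy}), $I_\cP=I_\cS$ on the manifolds above.

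Suppose that $\cS$ is modular, with twists $\theta_x$ and Gauss sums $p_\pm=\sum_x\theta_x^{\pm1}d_x^2$. Then $I_\cS(\pm\C P^2)=p_\pm/\dim\cS$ and $p_+p_-=\dim\cS$. For a modular category with integer dimensions, $(p_+/p_-)^4=1$ by \cite{DLN}. This gives (a) for non-spin $X$. The spin case follows by adding $\C P^2$.

Otherwise $\cS$ contains a transparent invertible object $f$ of twist $-1$. Tensoring with $f$ changes the sign of every twist, so the Gauss sums of $\cS$ vanish and $I_\cS(\pm\C P^2)=0$. By \cite{JFR}, there is a modular category $\cL=\cL_0\oplus\cL_1$ of dimension $2\dim\cS$, graded by the double braiding with $f$, such that $\cL_0=\cS$. As its Frobenius--Perron dimension is an integer, we may give it the positive spherical structure. Let $p_\pm$ now denote the Gauss sums of $\cL$. The category $(\cL_0\boxtimes\cL_0)\oplus(\cL_1\boxtimes\cL_1)$ has integer dimensions, because $\cL_1\otimes\cL_1\subset\cS$. Its modularization by $f\boxtimes f$ has Gauss sums $p_\pm^2/2$. Thus $(p_+/p_-)^8=1$ by \cite{DLN}.

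Let $L$ be a 22-component link presenting $K3$, with linking matrix $\Lambda$. Surgery on $L$ gives $S^3$, so
\[
\langle L(\omega_\cL)\rangle=p_+^3p_-^{19}=(2\dim\cS)^{11}.
\]
Expand the left side according to the degrees $\epsilon\in(\Z/2)^{22}$ of the colors. Tensoring the $j$-th color with $f$ does not change it, but multiplies the term by $(-1)^{\Lambda_{jj}+(\Lambda\epsilon)_j}$. Since $\Lambda$ is even and unimodular, only $\epsilon=0$ contributes. Hence $I_\cS(K3)=(2/\dim\cS)^{11}=I_\cS(S^2\times S^2)^{11}$. The same argument applies to $-K3$, and (b) follows.
\end{proof}

\subsection{Kashaev's Invariant}\label{sub:kashaev}

Let $\zeta$ be a primitive $N$-th root of unity. All cochains below have coefficients in $\Z/N$. Take a triangulation of $X$ with ordered vertices and $n_i$ simplices of dimension $i$. Let $W$ be the group of $\Z/N$-valued functions $x$ on its tetrahedra such that, on each 4-simplex $01234$,
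\begin{equation}\label{eq:W}
x(0234)=x(1234)+x(0134),\qquad x(0124)=x(0134)+x(0123).
\end{equation}
Let $\varepsilon=\pm1$ compare the vertex order of a 4-simplex with the orientation of $X$. Contracting the tensors in the definition of \cite{Ka} gives
\[
\cK_N(X)=N^{-n_0-n_4/2}\sum_{x\in W}\zeta^{q(x)},\qquad q(x)=\sum_{01234}\varepsilon(01234)\,x(0123)\,x(1234).
\]
Kashaev proved that this is independent of the ordered triangulation. Related state sums are studied in \cite{KS}.

\begin{proposition}\label{prop:gauss}
Write $H^i=H^i(X;\Z/N)$. Then
\[
\cK_N(X)=\frac{N^{1-2\chi(X)}}{|H^1|}\sum_{b\in H^2}\zeta^{-\langle b\cup b,[X]\rangle}.
\]
\end{proposition}

\begin{proof}
Let $K$ be a PL triangulation of $X$ with $r_i$ simplices of dimension $i$. We compute on its barycentric subdivision $K'$. The vertices of $K'$ are the simplices of $K$, ordered by dimension.

\emph{Step 1: an auxiliary surface.} Let $v$ be a simplex of $K$ of dimension $1$, $2$ or $3$. Let $D_v$ and $U_v$ be the subcomplexes of $K'$ spanned by the simplices strictly contained in $v$ and strictly containing $v$. The product $S_v=D_v\times U_v$ is $S^0\times S^2$, $S^1\times S^1$ or $S^2\times S^0$, respectively. Put $S=\bigsqcup_vS_v$. Its vertices $(a,e)\in S_v$ correspond bijectively to the triangles $(a,v,e)$ of $K'$.

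A function $x$ on tetrahedra defines a cellular 1-cochain $\tilde x$ on $S$ by
\[
\tilde x(a\times ee')=x(a,v,e,e'),\qquad\tilde x(aa'\times e)=-x(a,a',v,e).
\]
Each 4-simplex of $K'$ gives two triangles and one square of $S$. The cocycle conditions on the triangles are the two equations (\ref{eq:W}), and the condition on the square is their difference. So $x\in W$ if and only if $\tilde x$ is a cocycle.

Let $W_0\subset W$ consist of those $x$ for which $\tilde x$ is exact. Exactness means that there is a function $b$ on the triangles of $K'$ with
\begin{equation}\label{eq:xb}
x(0123)=b(013)-b(012)=b(023)-b(123)
\end{equation}
on every tetrahedron. The second equality says that $b$ is a 2-cocycle on $K'$. Thus (\ref{eq:xb}) defines a surjection $Z^2(K')\to W_0$. Its kernel is $H^0(S)$, of order $N^{2r_1+r_2+2r_3}$.

\emph{Step 2: reduction to $W_0$.} Let $t$ be a triangle of $K$. Adjacent 4-simplices of $K'$ have opposite signs. So we can orient the circles $D_t$ and $U_t$ such that $\varepsilon(a,a',t,e,e')=\varepsilon(aa')\varepsilon(ee')$, where each factor compares the order of an edge with the orientation of its circle. Then $q(x)=\sum_tB_t(x,x)$, with
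\[
B_t(x,x')=\sum_{aa'\subset D_t}\ \sum_{ee'\subset U_t}\varepsilon(aa')\,\varepsilon(ee')\,x(a,a',t,e)\,x'(a',t,e,e').
\]
Fix an edge $ee'$ of $U_t$. Let $y_t$ equal $\varepsilon(ee')$ on the tetrahedra $(a,t,e,e')$, for all $a$, and zero elsewhere. Similarly fix an edge $aa'$ of $D_t$. Let $z_t$ equal $\varepsilon(aa')$ on the tetrahedra $(a,a',t,e)$, for all $e$, and zero elsewhere. These functions satisfy (\ref{eq:W}), and the classes of the $\tilde y_t$ and $\tilde z_t$ form a basis of $H^1(S)$. So they freely generate a complement of $W_0$ in $W$.

For $x\in W_0$, the numbers $B_t(x,y_t)$ and $B_t(z_t,x)$ are periods of $\tilde x$ up to sign, and hence vanish. Also $B_t(y_t,-)=B_t(-,z_t)=0$ and $B_t(z_t,y_t)=1$. The functions $y_{t'}$ and $z_{t'}$ with $t'\ne t$ do not contribute to $B_t$. Therefore
\[
q\Big(x+\sum_t(l_ty_t+m_tz_t)\Big)=q(x)+\sum_tl_tm_t,
\]
and so $\sum_W\zeta^q=N^{r_2}\sum_{W_0}\zeta^q$.

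\emph{Step 3: the cup product.} Let $x$ and $b$ satisfy (\ref{eq:xb}), and define a 3-cochain by $\rho(0123)=b(012)\,b(123)$. On a 4-simplex write $l=x(1234)$ and $m=x(0123)$. Using (\ref{eq:xb}) on the faces $0123$ and $1234$, we find
\begin{align*}
d\rho(01234)&=\big(b(123)-b(023)\big)b(234)+b(013)b(134)-b(012)\big(b(124)-b(123)\big)\\
&=-m\,b(234)+\big(b(012)+m\big)\big(b(234)+l\big)-l\,b(012)\\
&=b(012)\,b(234)+lm.
\end{align*}
Evaluating on the fundamental cycle gives $q(x)=-\langle b\cup b,[X]\rangle$.

\emph{Step 4: normalization.} There are $N^{n_1-n_0+1}/|H^1|$ coboundaries in $Z^2(K')$. Steps 1--3 therefore give the stated formula, with exponent of $N$ equal to
\[
1+n_1-2n_0-\tfrac12n_4-2r_1-2r_3.
\]
The Dehn--Sommerville relations $2n_3=5n_4$ and $3n_2=2n_1+5n_4$ imply $n_1-\frac12n_4=3n_0-3\chi$. Since $n_0=\sum_ir_i$, we also have $n_0-2r_1-2r_3=\chi$. So the exponent is $1-2\chi$.
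\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kashaev}]
The second equality is Proposition \ref{prop:gauss}. The triplet $\cH_N$ comes from $\C[\Z/N]$ with $R=N^{-1}\sum_{j,l}\zeta^{jl}[j]\otimes[l]$. Its representation category $\cP$ has simple objects $a\in\Z/N$, with braiding $\zeta^{-aa'}$. By \cite[Corollary 5.8]{CCC}, $\tau_{\cH_N}=I_\cP$.

The value of $I_\cP$ is known \cite[Theorem 3.4]{Br}, and we recall the computation. Take a handle decomposition with $h_i$ handles of index $i$ and $h_0=h_4=1$. By (\ref{eq:cy}), $I_\cP(X)=N^{h_1-h_2}\sum_z\zeta^{-z\cdot z}$, where $z$ runs over the 2-cycles of the handle complex modulo $N$. Each homology class has $N^{h_3}/|H_3(X;\Z/N)|$ representatives. Poincar\'e duality and $h_1-h_2+h_3=2-\chi$ give the formula in the theorem.
\end{proof}

\begin{remark}[Orientation]
The tables in \cite{Ka,CCC} list $\sum_j\zeta^{j^2}$ for $\C P^2$, which in our convention is the Gauss sum of $-\C P^2$. Reversing orientation conjugates all three terms in Theorem \ref{thm:kashaev}.
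\end{remark}

\begin{corollary}[Kashaev's Conjecture]
For fixed $X$, the number $N^{3\chi(X)/2}\cK_N(X)$ takes finitely many values as $N$ and $\zeta$ vary.
\end{corollary}

\begin{proof}
Poincar\'e duality gives $|H^2|=N^{\chi-2}|H^1|^2$. By Proposition \ref{prop:gauss}, the number is the normalized Gauss sum $|H^2|^{-1/2}\sum_b\zeta^{-\langle b\cup b,[X]\rangle}$. The radical of the associated bilinear form is $J=\{b\in H^2:2b=0\}$. If the quadratic form is non-trivial on $J$, the sum is zero. Otherwise Milgram's formula shows that it is $|J|^{1/2}$ times an 8th root of unity. Finally, $H^2$ is generated by at most $r_2$ elements, so $|J|\le2^{r_2}$ for all $N$.
\end{proof}

\end{document}
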